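\documentclass[12pt]{amsart}
\usepackage{amssymb,latexsym}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{rem}[theorem]{Remark}

\numberwithin{equation}{section}

\newcommand{\rad}{{\rm rad}}
\newcommand{\PP}{{\mathcal P}}
\newcommand{\FF}{{\mathcal F}}
\newcommand{\TT}{{\mathcal T}}
\newcommand{\EE}{{\mathcal E}}
\renewcommand{\S}{{\mathcal S}}

\begin{document}

\title{Szemer\'edi's theorem in the smooth numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We show that Szemer\'edi's theorem holds in the $y$-smooth numbers up to $x$
if and only if $y$ tends to infinity. Up to an absolute constant, a
progression-free set is no denser in these numbers than it can be in
$\{1,\dots,y\}$. We also treat other patterns and other sets of primes, and we
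show that the two-dimensional analogue fails for small $y$.
\end{abstract}

\maketitle

\section{Introduction}

A positive integer is {\em $y$-smooth} if none of its prime factors exceeds $y$.
Let $\S(x,y)$ be the set of $y$-smooth numbers up to $x$, and let $\Psi(x,y)$ be
its cardinality. (Throughout, $y\ge2$ is an integer, $x$ is real, and a
{\em progression} is a nonconstant arithmetic progression.) For $k\ge3$, let
$r_k(N)$ be the size of the largest subset of $\{1,\dots,N\}$ with no $k$-term
progression. Szemer\'edi's theorem~\cite{Sz} says that $r_k(N)=o(N)$. Let
$D_k(x,y)$ be the largest value of $|A|/\Psi(x,y)$ over sets $A\subset\S(x,y)$
with no $k$-term progression. The problem we consider is to decide for which
$y=y(x)$ we have $D_k(x,y)\to0$.

Harper~\cite{Ha} proved that for each $\delta>0$ there is some $K=K(\delta)$ with
$D_3(x,y)<\delta$ when $(\log x)^K\le y\le x$ and $x$ is large.
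Wijaya~\cite{Wi} recently showed that $D_3(x,(\log x)^K)\to0$ for each
sufficiently large fixed $K$. Both arguments use Fourier analysis and Harper's
restriction theorem. In the direction of longer progressions, Matthiesen and
Wang~\cite{MW} proved that smooth numbers are orthogonal to nilsequences for
$y\ge(\log x)^K$ with $K$ large, and they counted linear patterns of smooth
numbers for $y$ fairly close to $x$.

The two ends of the range are easier. For large $y$ one may use the trivial
inequality $D_k(x,y)\le r_k(\lfloor x\rfloor)/\Psi(x,y)$, though by Behrend's
construction~\cite{Beh} this says nothing when $y$ is a power of $\log x$.
If instead $y\to\infty$ with $y\le(\log x)^{1+o(1)}$, then $\S(x,y)$ is almost
invariant under multiplication by any fixed integer (see~\cite{HT}), and
Bergelson's work~\cite{Ber} on multiplicatively large sets gives $D_k(x,y)\to0$.
To our knowledge the case $y=(\log x)^K$ has remained open for small $K>1$, even
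for $k=3$.

In this paper we settle the problem for all $k$ and all $y$. We prove that
\begin{equation}
\label{eq:intro}
D_k(x,y)\le C\,\frac{r_k(y)}{y}\qquad(k\ge3,\ x\ge y\ge2),
\end{equation}
where $C$ is an absolute constant. For $x=y$ this is sharp apart from the value
of $C$. On the other hand, $D_k(x,y)$ stays away from $0$ when $y$ is bounded;
see Proposition~\ref{prop:lower}. Hence $D_k(x,y)\to0$ if and only if
$y\to\infty$.

Any bound for Szemer\'edi's theorem now passes to the smooth numbers. For example,
the theorem of Kelley and Meka~\cite{KM} gives
$$
D_3(x,y)\ll\exp\big(-c(\log y)^{1/12}\big)
$$
for some $c>0$, uniformly for $x\ge y$. For longer progressions one may insert
the bound of Leng, Sah, and Sawhney~\cite{LSS}, or the quasipolynomial bound
announced in~\cite{OA}. None of these bounds is needed for our proofs.

We deduce \eqref{eq:intro} from Theorem~\ref{thm:main}, which makes no mention of
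progressions: a dense set of smooth numbers contains a dilate of a dense set of
integers. In Section~\ref{sec:gen} we apply this to other patterns, and we also
prove Szemer\'edi's theorem for smooth numbers whose prime factors lie in a given
set. In Section~\ref{sec:corners} we show that the multidimensional Szemer\'edi
theorem does not transfer in the same way.

One should note that the smooth numbers do better here than random sets.
For fixed $K>1$ we have $\Psi(x,(\log x)^K)=x^{1-1/K+o(1)}$. If $K<k-1$, then a
random subset of $[1,x]$ of this size has far fewer $k$-term progressions than
elements, and so Szemer\'edi's theorem fails in it. Thus \eqref{eq:intro} cannot
be explained by pseudorandomness alone.

\section{The main theorem}

For a set $B$ of positive integers and a positive integer $d$, put
$$
B(t)=|B\cap[1,t]|,\qquad B_d=\{n:dn\in B\}.
$$
The purpose of this section is to prove the following result.

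\begin{theorem}
\label{thm:main}
There is an absolute constant $c>0$ with the following property. If $x\ge y\ge2$
and $A\subset\S(x,y)$, then there are positive integers $d$ and $N$, with
$y\le N\le y^3$, such that
$$
\frac{A_d(N)}{N}\ge c\,\frac{|A|}{\Psi(x,y)}.
$$
\end{theorem}

\begin{cor}
\label{cor:main}
The inequality \eqref{eq:intro} holds with $C=2/c$.
\end{cor}

Indeed, if $A$ has no $k$-term progression, then neither does $A_d$, and so
$$
A_d(N)\le r_k(N)\le\lceil N/y\rceil\, r_k(y)\le 2Nr_k(y)/y.
$$

Here is the plan of the proof. The additive function $\log n$ is nearly constant
on most of $\S(x,y)$. So if we count each $n$ once for every prime $p$ dividing
it, with weight $\log p$, then all $n$ are counted about equally. It follows that
the density of $A$ in $\S(x,y)$ is essentially an average of the densities of the
sets $A_p$ in $\S(x/p,y)$. We repeat this until the scale has dropped from $x$ to
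a small power of $y$, where a positive proportion of all integers are smooth.
Since every prime removed is at most $y$, we are unlikely to jump over this range.
The number of steps is unbounded, so it is essential that nothing is lost in
a single step. For this reason we work with an exact identity.

The identity is due to Hildebrand~\cite{Hi}, who used it to carry estimates for
$\Psi(x,y)$ from small $x$ to large $x$. Granville~\cite{Gr} used it in the same
way for smooth numbers in residue classes. The related random process of removing
prime powers with von Mangoldt weights has recently been applied to primitive
sets in~\cite{ABL}. We shall apply the identity to an arbitrary set.

We need three lemmas. For the rest of this section $y$ is fixed, $\S$ is the set
of all $y$-smooth numbers, and $\Psi(t)=\Psi(t,y)$. As usual, $\Lambda$ is the von
Mangoldt function.

\begin{lemma}
\label{lem:identity}
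For every set $B$ of positive integers and every $t\ge1$,
$$
B(t)\log t=\int_1^t B(v)\frac{dv}{v}+\sum_{q\le t}\Lambda(q)B_q(t/q).
$$
\end{lemma}

\begin{proof}
Sum the equation $\log t=\log(t/b)+\sum_{q\mid b}\Lambda(q)$ over $b\in B$ with
$b\le t$.
\end{proof}

Since $\S_q=\S$ for $q\in\S$, and $\S_q$ is empty otherwise, the case $B=\S$ is
Hildebrand's identity
\begin{equation}
\label{eq:hild}
\Psi(t)\log t=\int_1^t\Psi(v)\frac{dv}{v}
+\sum_{\substack{q\le t\\ q\in\S}}\Lambda(q)\Psi(t/q).
\end{equation}
The next lemma compares $\Psi$ with any function that satisfies the corresponding
inequality.

\begin{lemma}
\label{lem:compare}
Let $R$ be a nondecreasing function on $[1,\infty)$ such that, for all $t\ge1$,
we have $0\le R(t)\le t$ and
\begin{equation}
\label{eq:sub}
R(t)\log t\le\int_1^tR(v)\frac{dv}{v}
+\sum_{\substack{q\le t\\ q\in\S}}\Lambda(q)R(t/q).
\end{equation}
If $1\le Z\le T$ and $T\ge4$, then
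$$
\sup_{t\ge Z}\frac{R(t)}{\Psi(t)}\le
\sup_{Z\le t\le T}\frac{R(t)}{\Psi(t)}+\frac{12\,yZ}{\Psi(T)-\Psi(T/2)}.
$$
\end{lemma}

\begin{proof}
Put $H=\Psi(T)-\Psi(T/2)$. This is positive, since $(T/2,T]$ contains a power
of~$2$. For $X\ge T$ let
$$
M(X)=\sup_{Z\le t\le X}\frac{R(t)}{\Psi(t)},
$$
a finite and nondecreasing function of $X$.

Fix $X\ge T$ and $t\in(X,2X]$. We first bound the part of the right side of
\eqref{eq:sub} in which the argument of $R$ is less than $Z$. The integral
contributes at most $Z$. For each prime $p\le y$, the numbers $t/p^a$ that are
less than $Z$ have sum at most $2Z$. By Chebyshev's bound
$\sum_{p\le y}\log p\le y\log4$, the whole contribution is therefore at most
$$
Z+2Zy\log4\le4yZ.
$$

For $Z\le v\le X$ we use $R(v)\le M(X)\Psi(v)$, and for $X<v\le t$ we use
$R(v)\le M(2X)\Psi(v)$. The second case arises only in the integral, because
$t/q\le X$ for $q\ge2$. With \eqref{eq:hild}, this gives
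$$
R(t)\log t\le M(X)\Psi(t)\log t
+\big(M(2X)-M(X)\big)\int_X^t\Psi(v)\frac{dv}{v}+4yZ.
$$
The last integral is at most $\Psi(t)\log2$, and $\log t\ge2\log2$. Hence
$$
\frac{R(t)}{\Psi(t)}\le M(X)+\frac12\big(M(2X)-M(X)\big)
+\frac{4yZ}{\Psi(X)\log X}.
$$
The right side does not depend on $t$ and is at least $M(X)$, so it is an upper
bound for $M(2X)$. Rearranging, we obtain
\begin{equation}
\label{eq:step}
M(2X)-M(X)\le\frac{8yZ}{\Psi(X)\log X}.
\end{equation}

Now take $X=2^jT$ with $j\ge0$. Multiplying the members of $\S\cap(T/2,T]$ by
$1,2,\dots,2^j$ produces $(j+1)H$ distinct smooth numbers, so
$\Psi(2^jT)\ge(j+1)H$. Also $\log(2^jT)\ge(j+2)\log2$. Summing \eqref{eq:step},
we find that
$$
\sup_{X\ge T}M(X)-M(T)\le\frac{8yZ}{H\log2}\sum_{j\ge0}\frac1{(j+1)(j+2)}
<\frac{12\,yZ}{H},
$$
as required.
\end{proof}

The last lemma is standard. It is the only information on the distribution of
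smooth numbers that we use.

\begin{lemma}
\label{lem:dickman}
There is an absolute constant $c_0>0$ such that
$$
\Psi(t,y)-\Psi(t/2,y)\ge c_0t\qquad(y\ge2,\ y\le t\le y^3).
$$
\end{lemma}

\begin{proof}
By Dickman's theorem \cite[Theorem 7.2]{MV}, we have
$$
\Psi(t,y)=t\rho(\log t/\log y)+O(t/\log t)
$$
uniformly for $2\le t\le y^3$, where $\rho$ is continuous, positive, and
nonincreasing on $[0,\infty)$. Thus the difference in the lemma is at least
$(\frac12\rho(3)+o(1))t$ as $y\to\infty$. For bounded $y$ it is enough to note
that $t$ is bounded and that $(t/2,t]$ contains a power of~$2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We may assume that $A$ is not empty. For $t\ge1$ let
$$
R(t)=\max_{d\ge1}A_d(t).
$$
Then $R$ is nondecreasing and $0\le R(t)\le t$. For any $d$ and $q$ we have
$(A_d)_q=A_{dq}$, and this set is empty unless $q\in\S$. So
Lemma~\ref{lem:identity} with $B=A_d$ shows that $A_d(t)\log t$ is at most the
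right side of \eqref{eq:sub}. Taking the maximum over $d$, we see that $R$
satisfies \eqref{eq:sub}.

Let $\eta$ be the largest value of $R(N)/N$ for integers $N$ with $y\le N\le y^3$.
Choosing $d\in A$ shows that $R(y)\ge1$, so $\eta\ge1/y$. For real
$t\in[y,y^3]$ we have $R(t)=R(\lfloor t\rfloor)\le\eta t$, and
$\Psi(t)\ge c_0t$ by Lemma~\ref{lem:dickman}. We apply Lemma~\ref{lem:compare}
with $Z=y$ and $T=y^3$. Since $|A|=A_1(x)\le R(x)$, it gives
$$
\frac{|A|}{\Psi(x,y)}\le\frac{\eta}{c_0}+\frac{12y^2}{c_0y^3}
\le\frac{13\eta}{c_0}.
$$
The theorem follows with $c=c_0/13$.
\end{proof}

\begin{rem}
By Lemma~\ref{lem:identity}, the function $R(t)=D_k(t,y)\Psi(t,y)$ also satisfies
\eqref{eq:sub}. Hence
$$
D_k(x,y)\le\sup_{y\le t\le y^3}D_k(t,y)+O(1/y)\qquad(x\ge y).
$$
The factor $1/c_0$ above thus comes only from the comparison of smooth numbers
with all integers below $y^3$.
\end{rem}

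\section{Generalizations}
\label{sec:gen}

Call a family $\FF$ of nonempty finite sets of positive integers
{\em homogeneous} if $dF\in\FF$ whenever $F\in\FF$ and $d$ is a positive integer.
A set is {\em $\FF$-free} if it contains no member of $\FF$. Let $r_\FF(N)$ be the
size of the largest $\FF$-free subset of $\{1,\dots,N\}$. If $A$ is $\FF$-free,
then so is every $A_d$, and Theorem~\ref{thm:main} gives the following.

\begin{cor}
\label{cor:general}
Let $\FF$ be homogeneous and let $x\ge y\ge2$. Every $\FF$-free set
$A\subset\S(x,y)$ satisfies
$$
\frac{|A|}{\Psi(x,y)}\le\frac1c\max_{y\le N\le y^3}\frac{r_\FF(N)}{N}.
$$
\end{cor}

This applies to nonlinear equations as well. For example, Browning and
Prendiville~\cite{BP} showed that a subset of $\{1,\dots,N\}$ with no nonconstant
solution to
$$
a_1^2+a_2^2+a_3^2+a_4^2=4a_5^2
$$
has size $o(N)$. So such a subset of $\S(x,y)$ has size $o(\Psi(x,y))$ as
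$y\to\infty$.

We can also restrict the primes. If we allow only primes that are $1$ mod $4$,
say, then Lemma~\ref{lem:dickman} is no longer true. We give a second argument
which covers such cases. It is only qualitative, and it rests on the theorem of
Green and Tao~\cite{GT}, in the following finite form: for fixed $k$, a set of
primes up to $z$ with no $k$-term progression has size $o(\pi(z))$ as
$z\to\infty$.

\begin{theorem}
\label{thm:primes}
Let $\PP$ be a set of primes with $\liminf_{z\to\infty}\PP(z)/\pi(z)>0$, and let
$\TT$ be the set of $n\in\S(x,y)$ all of whose prime factors lie in $\PP$.
For each $k\ge3$ and $\delta>0$ there is some $y_0=y_0(\PP,k,\delta)$ such that,
if $x\ge y\ge y_0$, then every $A\subset\TT$ with $|A|\ge\delta|\TT|$ contains a
$k$-term progression.
\end{theorem}

\begin{proof}
Implied constants may depend on $\PP$. Let $\theta_\PP(z)$ be the sum of $\log p$
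over $p\in\PP$ with $p\le z$, so that $\theta_\PP(z)\gg z$ for large $z$. Fix
$\epsilon>0$. By the Green--Tao theorem there is a number $C_1=C_1(\PP,k,\epsilon)$
such that
\begin{equation}
\label{eq:GT}
\sum_{p\in B}\log p\le\epsilon\,\theta_\PP(z)+C_1
\end{equation}
for all $z\ge1$ and all $B\subset\PP\cap[1,z]$ with no $k$-term progression.

Let $\rad(n)$ be the product of the distinct primes dividing $n$. For
$m,n\in\TT$ put
$$
w(m)=\frac1{\log(y\,\rad(m))},\qquad W(n)=\sum_{p\mid n}w(n/p)\log p.
$$
If $p\mid n$, then $\rad(n)\le y\,\rad(n/p)\le y\,\rad(n)$. Consequently
\begin{equation}
\label{eq:W}
\frac{\log\rad(n)}{\log(y\,\rad(n))}\le W(n)\le1.
\end{equation}

Suppose that $A\subset\TT$ has no $k$-term progression. For each $m\in\TT$, the
primes $p$ with $pm\in A$ lie in $\PP$, are at most $\min(y,x/m)$, and include no
$k$-term progression. By \eqref{eq:GT} and \eqref{eq:W},
\begin{align*}
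\sum_{a\in A}W(a)&=\sum_{m\in\TT}w(m)\sum_{p\,:\,pm\in A}\log p\\
&\le\sum_{m\in\TT}w(m)\big(\epsilon\,\theta_\PP(\min(y,x/m))+C_1\big)\\
&=\epsilon\sum_{n\in\TT}W(n)+C_1\sum_{m\in\TT}w(m)
\le\Big(\epsilon+\frac{C_1}{\log y}\Big)|\TT|.
\end{align*}
Let $\EE$ be the set of $n\in\TT$ with $\rad(n)\le y^{1/8}$. By \eqref{eq:W} we
have $W(n)\ge1/9$ for $n\in\TT\setminus\EE$, so that
$$
|A|\le|\EE|+9\Big(\epsilon+\frac{C_1}{\log y}\Big)|\TT|.
$$
Since $\epsilon$ is arbitrary, it remains to show that $|\EE|=o(|\TT|)$ as
$y\to\infty$, uniformly in $x$.

As $|\TT|\ge\PP(y)\gg y/\log y$, we may ignore the members of $\EE$ up to
$y^{1/4}$. Each remaining $n\in\EE$ has all its prime factors at most $y^{1/8}$,
and so it has a divisor $d=d(n)$ in $(y^{1/4},y^{3/8}]$. Since
$\rad(d)\le y^{1/8}$, the number of possible values of $d$ is at most
$$
\sum_{\rad(d)\le y^{1/8}}\Big(\frac{y^{3/8}}{d}\Big)^{1/6}
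=y^{1/16}\sum_{\substack{r\le y^{1/8}\\ r\ {\rm squarefree}}}
\ \prod_{p\mid r}\frac1{p^{1/6}-1}\ll y^{3/16}.
$$
Here we have used that the factors in the product are less than $1$ for $p>64$.

For large $y$ there are $\gg y^{1/4}/\log y$ primes $p\in\PP$ in
$(y^{1/8},y^{1/4}]$, and for each of them $np/d\in\TT$. The pair $(np/d,d)$
determines $p$, as the only prime factor of $np/d$ above $y^{1/8}$, and hence it
determines $n$. So the number of these $n$ is
$$
\ll\frac{y^{3/16}|\TT|}{y^{1/4}/\log y}=o(|\TT|),
$$
and the proof is complete.
\end{proof}

\section{An example in two dimensions}
\label{sec:corners}

A {\em corner} is a triple $(a,b),(a+r,b),(a,b+r)$ with $r\ne0$. Ajtai and
Szemer\'edi~\cite{AS} proved that a subset of $\{1,\dots,N\}^2$ with no corner has
size $o(N^2)$. In this section we show that the analogue for smooth numbers can
fail even though $y\to\infty$.

We use a theorem of Evertse, Schlickewei, and Schmidt \cite[Theorem 1.1]{ESS}.
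Let $\Gamma$ be a subgroup of $({\mathbb C}^*)^n$ of finite rank $s$, and let
$c_1,\dots,c_n$ be nonzero. Then the equation
\begin{equation}
\label{eq:unit}
c_1u_1+\dots+c_nu_n=1
\end{equation}
has at most $\exp((6n)^{3n}(s+1))$ solutions $(u_1,\dots,u_n)\in\Gamma$ in which
no nonempty subsum of the left side vanishes. In particular, if $n\le3$ and the
$u_i$ are quotients of $y$-smooth numbers, then there are at most $E^{\pi(y)}$
such solutions, where $E=\exp(4\cdot18^9)$.

\begin{prop}
\label{prop:corners}
There is an absolute constant $c_1>0$ such that, as $x\to\infty$ with
$2\le y\le c_1\log x$, some subset of $\S(x,y)^2$ of size
$(1-o(1))\Psi(x,y)^2$ contains no corner.
\end{prop}

\begin{proof}
If $a,b,a+r,b+r$ are $y$-smooth and $r\ne0$, then
$$
\frac{a+r}{a}+\frac ba-\frac{b+r}{a}=1
$$
is an instance of \eqref{eq:unit}, and a subsum vanishes only if $a=b$. So $b/a$
lies in a set $Q$, depending only on $y$, with
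$|Q|\le E^{\pi(y)}+1\le(2E)^{\pi(y)}$. We delete from $\S(x,y)^2$ all pairs
$(a,b)$ with $b/a\in Q$. This removes at most $|Q|\Psi(x,y)$ pairs and leaves no
corner.

Since $\sum_{p\le y}\log p\le2y$, every product of the primes up to $y$ with all
exponents at most $(\log x)/(2y)$ lies in $\S(x,y)$. Hence
$\Psi(x,y)\ge((\log x)/(2y))^{\pi(y)}$, and the proportion of pairs deleted is at
most
$$
\Big(\frac{4Ey}{\log x}\Big)^{\pi(y)}.
$$
Take $c_1=1/(8E)$. Then this proportion is at most $2^{-\pi(y)}$, and if
$y\le\sqrt{\log x}$ it is also at most $4E/\sqrt{\log x}$. So it tends to $0$.
\end{proof}

\section{Lower bounds and further problems}

We still have to show that the condition $y\to\infty$ is necessary.

\begin{prop}
\label{prop:lower}
For all integers $k\ge3$ and $x\ge y\ge2$,
$$
D_k(x,y)\ge\max\Big(\frac{r_k(x)}{2x},\ (3E)^{-\pi(y)}\Big).
$$
\end{prop}

\begin{proof}
Let $B\subset\{1,\dots,x\}$ have size $r_k(x)$ and contain no $k$-term
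progression. Each member of $\S(x,y)$ lies in exactly $|B|$ of the $2x-1$
translates $B+h$ with $|h|<x$. Averaging over $h$ gives the first bound.

If $a,b,a'$ is a progression of smooth numbers, then
$\frac12(a/b)+\frac12(a'/b)=1$. So $a/b$ lies in a set of at most $E^{\pi(y)}$
rationals. Join two distinct members of $\S(x,y)$ if their quotient, in either
order, lies in this set. The resulting graph has maximum degree at most
$2E^{\pi(y)}$, and so it has an independent set of size at least
$(3E)^{-\pi(y)}\Psi(x,y)$. Such a set contains no $3$-term progression.
\end{proof}

When $x$ is much larger than $y$, these bounds are far below \eqref{eq:intro}.
It would be interesting to know whether $D_3(x,y)\le\exp(-y^{\gamma})$ for some
fixed $\gamma>0$, once $y$ is large and $x$ is large in terms of $y$.

The progressions found in Section~2 are dilates of progressions in $[1,y^3]$, and
these alone cannot give such a bound. To see this, take a prime
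$\ell\in(y^3,2y^3]$ and a largest set $B\subset[1,\ell/2)$ with no $k$-term
progression. Then $B$ has no such progression modulo $\ell$ either. For
$\lambda$ coprime to $\ell$, the set of $n\in\S(x,y)$ with
$\lambda n\bmod\ell\in B$ therefore contains no dilate of a $k$-term progression
in $[1,y^3]$. Its relative density, on average over $\lambda$, is
$|B|/(\ell-1)\ge r_k(y^3)/(4y^3)$.

Finally, for which $K$ does every dense subset of $\S(x,(\log x)^K)^2$ contain a
corner? A naive count of corners suggests that the threshold is $K=2$, but we have
no proof in either direction. One may ask the same question for square
differences, which are not covered by Corollary~\ref{cor:general}.

\begin{thebibliography}{99}

\bibitem{AS}
M. Ajtai and E. Szemer\'edi, {\em Sets of lattice points that form no squares},
Studia Sci. Math. Hungar. {\bf 9} (1974), 9--11.

\bibitem{ABL}
B. Alexeev, K. Barreto, Y. Li, J. D. Lichtman, L. Price, J. I. Shah, Q. Tang, and
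T. Tao, {\em Primitive sets and von Mangoldt chains: Erd\H os Problem \#1196 and
beyond}, arXiv:2605.00301.

\bibitem{Beh}
F. A. Behrend, {\em On sets of integers which contain no three terms in
arithmetical progression}, Proc. Nat. Acad. Sci. U.S.A. {\bf 32} (1946), 331--332.

\bibitem{Ber}
V. Bergelson, {\em Multiplicatively large sets and ergodic Ramsey theory},
Israel J. Math. {\bf 148} (2005), 23--40.

\bibitem{BP}
T. D. Browning and S. Prendiville, {\em A transference approach to a Roth-type
theorem in the squares}, Int. Math. Res. Not. (2017), 2219--2248.

\bibitem{ESS}
J.-H. Evertse, H. P. Schlickewei, and W. M. Schmidt, {\em Linear equations in
variables which lie in a multiplicative group}, Ann. of Math. {\bf 155} (2002),
807--836.

\bibitem{Gr}
A. Granville, {\em Integers, without large prime factors, in arithmetic
progressions. I}, Acta Math. {\bf 170} (1993), 255--273.

\bibitem{GT}
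B. Green and T. Tao, {\em The primes contain arbitrarily long arithmetic
progressions}, Ann. of Math. {\bf 167} (2008), 481--547.

\bibitem{Ha}
A. J. Harper, {\em Minor arcs, mean values, and restriction theory for exponential
sums over smooth numbers}, Compos. Math. {\bf 152} (2016), 1121--1158.

\bibitem{Hi}
A. Hildebrand, {\em On the number of positive integers $\le x$ and free of prime
factors $>y$}, J. Number Theory {\bf 22} (1986), 289--307.

\bibitem{HT}
A. Hildebrand and G. Tenenbaum, {\em On integers free of large prime factors},
Trans. Amer. Math. Soc. {\bf 296} (1986), 265--290.

\bibitem{KM}
Z. Kelley and R. Meka, {\em Strong bounds for 3-progressions}, in: 64th IEEE
Symposium on Foundations of Computer Science (2023), 933--973.

\bibitem{LSS}
J. Leng, A. Sah, and M. Sawhney, {\em Improved bounds for Szemer\'edi's theorem},
arXiv:2402.17995.

\bibitem{MW}
L. Matthiesen and M. Wang, {\em Smooth numbers are orthogonal to nilsequences},
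Algebra Number Theory {\bf 19} (2025), no.~10; arXiv:2211.16892.

\bibitem{MV}
H. L. Montgomery and R. C. Vaughan, {\em Multiplicative Number Theory I. Classical
Theory}, Cambridge Univ. Press, 2007.

\bibitem{OA}
OpenAI, {\em Quasipolynomial bounds for arithmetic progressions}, preprint,
September 2026, github.com/openai/math.

\bibitem{Sz}
E. Szemer\'edi, {\em On sets of integers containing no $k$ elements in arithmetic
progression}, Acta Arith. {\bf 27} (1975), 199--245.

\bibitem{Wi}
L. P. Wijaya, {\em Roth's theorem in super smooth numbers}, arXiv:2510.18024.

\end{thebibliography}

\end{document}
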